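# On the stable radical of the module category for biserial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable rank $\operatorname{st}(\Lambda)$ of a finite-dimensional algebra $\Lambda$ is the ordinal at which the transfinite powers of the radical of its module category become constant. Srivastava, Sinha and Kuber proved that $\operatorname{st}(\Lambda)<\omega^2$ for special biserial algebras over an algebraically closed field. We prove this for all biserial algebras. We also find the largest stable rank of a special biserial algebra with $n$ simple modules; for $n\ge4$ it is $\omega\cdot(2n-2)+1$.

## 1. Introduction

Throughout, $K$ is an algebraically closed field and $\Lambda$ is a finite-dimensional $K$-algebra. Modules are finite-dimensional left modules, and $\operatorname{rad}$ is the radical of their category. Following Prest [Pr] and Schröer [Sc00], the finite powers of $\operatorname{rad}$ are continued by
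$$\operatorname{rad}^\lambda=\bigcap_{\alpha<\lambda}\operatorname{rad}^\alpha,\qquad \operatorname{rad}^{\lambda+m}=(\operatorname{rad}^\lambda)^{m+1},$$
for limit ordinals $\lambda$ and $m<\omega$. The eventual value of this sequence is $\operatorname{rad}^\infty$. The first ordinal at which it is reached is the *stable rank* $\operatorname{st}(\Lambda)$. By a theorem of Auslander, the stable rank is finite exactly when $\Lambda$ is representation-finite.

Schröer [Sc00] proved that $\operatorname{st}(\Lambda)<\omega^2$ for domestic special biserial algebras. Gupta, Kuber and Sardar [GKS] treated some non-domestic string algebras and conjectured the bound for all special biserial algebras. Srivastava, Sinha and Kuber proved this [SSK, Theorem 1], and conjectured in turn that it holds for every tame algebra. Parts of their proof were later simplified using automata [SK]. Stable ranks have also been studied for skew group algebras [SCT] and through surface models of string algebras [Sa].

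An algebra is *biserial* [Fu] if the radical of each indecomposable projective left or right module is a sum of two uniserial submodules whose intersection is simple or zero. These algebras are tame [CB95], and many of them are not special biserial; see for instance [BS]. The proof in [SSK] uses the classical string and band modules and their graph maps, so it does not apply to them.

**Theorem 1.** *If $\Lambda$ is a representation-infinite biserial algebra, then $\omega\le\operatorname{st}(\Lambda)<\omega^2$.*

Every infinite ordinal below $\omega^2$ is the stable rank of a special biserial algebra [SSK, Theorem 2]. A smaller bound must therefore depend on the size of the algebra. We determine the optimal one.

**Theorem 2.** *Among special biserial algebras with $n$ simple modules, the stable rank attains the following maximum.*

| $n$ | $1$ | $2$ | $3$ | $n\ge4$ |
|---|---|---|---|---|
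| maximum | $\omega\cdot2+4$ | $\omega\cdot3+2$ | $\omega\cdot4+2$ | $\omega\cdot(2n-2)+1$ |

We do not settle the conjecture for arbitrary tame algebras.

### A sketch of the proofs

By Vila-Freyer and Crawley-Boevey [VC], a biserial algebra has relations $(a-\lambda b)x=0$ where a special biserial algebra has $ax=0$. We adapt the functorial filtrations of [GP, Ri, BR] to these relations. An arrow $a$ is read either as $a$ or as $a-\lambda b$, according to canonical submodules of the Kronecker module $(a,b)$. The resulting filtrations are still described by a finite automaton, as in [Re, SK].

We then follow the principle of [Sc98, SSK] that scattered intervals bound the rank of a morphism, whereas dense intervals produce morphisms in $\operatorname{rad}^\infty$. To avoid describing all homomorphisms, we filter $\operatorname{Hom}(M,-)$ by evaluation on the socle of $M$. Theorem 2 reduces to an extremal problem for a graph with $4n$ vertices.

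### Contents of sections

Section 2 contains the order-theoretic tools. Theorem 1 is proved in §3 and Theorem 2 in §4.

## 2. Path spaces and boxes

In this section we relate the size of an interval of words to the powers of the radical. Put $\mathcal I_k=\operatorname{rad}^{\omega\cdot k}$ for $k\ge1$, so that $\mathcal I_{k+1}=\bigcap_m\mathcal I_k^m$. Functors are $K$-linear and take modules to finite-dimensional vector spaces.

### 2.1. Path spaces

Take a finite directed graph with an initial vertex, a set of sinks called terminal, and a linear order on the arrows leaving each vertex. Its *path space* $A$ consists of the paths from the initial vertex that are infinite or end at a terminal vertex. We call these *words* and order them lexicographically.

The words with a given finite prefix form a *cylinder*. Cylinders are convex and define a compact topology on $A$. *Rank* means Cantor–Bendixson rank.

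A *component* is a strongly connected component containing a cycle. It is *simple* if it is a single cycle with no further arrows. The *height* of a component $Z$ is the largest $h$ for which there are distinct components $Z=Z_1,Z_2,\dots,Z_h$, each reachable from the previous one, with $Z_2,\dots,Z_h$ simple.

**Lemma 2.1.** *Let $I$ be a closed interval of $A$.*

1. *Suppose $I$ is countable. The rank in $I$ of a word that eventually stays in $Z$ is at most the height of $Z$. Moreover, $I$ contains only finitely many periodic words.*
2. *Suppose $I$ is uncountable, and that every infinite word which is not eventually periodic is a limit of finite words. Then $I$ contains a densely ordered infinite set of finite words.*

*Proof.* Each word of $I$ other than its endpoints has a cylinder neighbourhood in $I$.

(1) If such a word is infinite, it must therefore end in a simple component. This gives the second assertion. If $D$ ends in $Z$, every other infinite word of $I$ close to $D$ ends in a simple component reachable from $Z$ and different from $Z$. Now use induction on the height.

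(2) Some cylinder in $I$ is uncountable, so it reaches a component that is not simple. Extend its prefix to a path $w$ ending at a vertex with two closed paths $g<h$ of equal length. By hypothesis there is a path $f$ from this vertex to a terminal vertex. The words $wv\,gh\,f$, where $v$ is a product of blocks $gg$ and $hh$, are densely ordered. ∎

If all components are simple and every vertex reaches a terminal vertex, the same induction shows that ranks in $A$ equal heights.

### 2.2. Boxes

A filtration of a functor indexed by $A$ consists of subfunctors $C^-\subseteq C^+$ for $C\in A$. We require that $C^+\subseteq C'^-$ for $C<C'$, and that every nonzero vector lies in some $C^+\setminus C^-$. For a convex set $I$ put $I^+=\bigcup_{C\in I}C^+$ and $I^-=\bigcap_{C\in I}C^-$.

Given two filtrations indexed by $A_1,A_2$, convex sets $I_1,I_2$ define the *box*
$$\frac{I_1^+\cap I_2^+}{I_1^-\cap I_2^++I_1^+\cap I_2^-}.$$
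The box of a pair of words is a *cell*. Cutting a side of a box gives an extension of two boxes.

Two flags in a vector space have a common adapted basis, and each vector of such a basis belongs to a cell. If a morphism has a nonzero matrix entry from a cell $p$ to a cell $p'$, then $p'\le p$ in the product order, and the morphism acts nontrivially on the closed box $[p',p]$. In particular, an ideal annihilates a box if it annihilates all its closed sub-boxes.

We shall use the following hypothesis.

**(H)** Cells with two finite words are annihilated by $\operatorname{rad}$, and all cells by $\mathcal I_1$. An infinite word occurs in at most one nonzero cell.

**Lemma 2.2.** *Assume (H), and let $I_1,I_2$ be closed intervals in which all points have rank less than $k$. Their box is annihilated by $\mathcal I_{k+1}$. It is annihilated by $\mathcal I_k$ if $k\ge2$ and no infinite word is isolated in $A_1$ or $A_2$.*

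*Proof.* For $k=1$ there are finitely many cells, so a power of $\mathcal I_1$ annihilates the box.

For $k\ge2$, cut both intervals at their endpoints and at their finitely many points of rank $k-1$. A resulting box with a single infinite word as one side is annihilated by $\mathcal I_1$. In the other boxes, the sides of every closed sub-box have ranks less than $k-1$. This gives the induction step for both assertions.

For the second assertion with $k=2$, these sides are finite sets of finite words. The closed sub-boxes are then annihilated by $\mathcal I_1$. ∎

Call a functor $\Phi$ *$k$-stable* if $\mathcal I_k\Phi=\operatorname{rad}^\infty\Phi$.

**Lemma 2.3.** *Quotients and sums of $k$-stable functors are $k$-stable. A functor having a finite filtration with $k$-stable factors is $(k+1)$-stable.*

*Proof.* The first assertion is clear. If the filtration has $m$ factors, induction gives $\mathcal I_k^m\Phi\subseteq\operatorname{rad}^\infty\Phi$. ∎

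## 3. The proof of Theorem 1

We construct two filtrations at each vertex in §3.2, and use them to present the indecomposable modules in §§3.3–3.4. In §3.5 we show that all representable functors are $k$-stable for one value of $k$.

### 3.1. Preliminaries on biserial algebras

We may assume that $\Lambda$ is basic. Let $J$ be its Jacobson radical. Paths are composed from right to left.

By [VC, Corollary 3], $\Lambda=KQ/I$ has a presentation of the following form, with $I$ admissible. Each vertex has two *slots* $i,\bar i$. Each arrow goes from a slot to a slot, and no two arrows start, or end, at the same slot. A path is *good* if consecutive arrows meet in a slot, and *bad* otherwise.

For each arrow $a:i\to j$ there is an element $q_a$ such that $q_ax=0$ whenever $ax$ is a bad path of length two. Either $q_a=a$, or
$$q_a=a-\lambda_ab_a,$$
where $\lambda_a\in K^\times$ and $b_a:\bar i\to\bar j$ is a good path of positive length. In the latter case we may assume that $b_a\neq0$ in $\Lambda$, and we call $a$ *twisted*. If $b_a=a'$ and $b_{a'}=a$, then $\lambda_a\lambda_{a'}\ne1$. In particular, the $q_a$ span $J/J^2$.

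A *run* is a good path of positive length that is nonzero in $\Lambda$. For a run $u$, let $u^+$ and $u^-$ be its good extensions by one arrow at its end and at its start, respectively. Missing arrows are read as $0$, and $q_0=0$.

**Lemma 3.1.**

1. *The images of two different arrows intersect inside the socle. If $ax$ is bad, then $Jax=0$.*
2. *If $u^+=yu$, then $Ju=\Lambda u^+=\Lambda q_yu$.*
3. *If $a$ is twisted and $a^-=ax'$, then $b_ax'$ is a scalar multiple of a good path ending with $a^-$, and $\operatorname{im}q_ax'=\operatorname{im}a^-$.*

*Proof.* (1) Each $q_y$ annihilates one of the two images. Apply this to $ax=\lambda_ab_ax$ when $a$ is twisted.

(2) The other arrow $y'$ at the end of $u$ satisfies $q_{y'}u=0$, and hence $y'u\in\Lambda u^+$.

(3) By (1), $b_ax'=0$ unless $b_a$ is a twisted arrow. In that case use $q_{b_a}x'=0$ and the condition on the scalars. ∎

Whenever a twisted arrow $a:i\to j$ is under discussion, we write $s,t$ for its source and target, $b=b_a$ and $q=q_a$. Decompose the Kronecker module $(a,b):M_s\rightrightarrows M_t$ as
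$$\mathsf P\oplus\bigoplus_{\mu\in\mathbb P^1}\mathsf R_\mu\oplus\mathsf I .$$
The map $a-\mu b$, read as $b$ for $\mu=\infty$, is injective on the preprojective part $\mathsf P$ and surjective on the preinjective part $\mathsf I$. It is bijective on $\mathsf R_\nu$ for $\nu\ne\mu$. The submodules
$$(T,T')=\mathsf I\oplus\mathsf R_{\lambda_a},\qquad (S,S')=\mathsf I\oplus\bigoplus_{\mu\ne0}\mathsf R_\mu$$
are functorial in $M$. They satisfy
$$q^{-1}T'=T,\qquad aT=bT=T',\qquad aS=S',\qquad b^{-1}S'=S,\tag{3.1}$$
and both $a$ and $q$ induce bijections $S/T\to S'/T'$.

Lemma 3.1 gives $T'\subseteq\operatorname{soc}M$, so $a^+$ and $b^+$ annihilate $T$. Since $S$ is the largest subspace with $bS\subseteq aS$, the lemma also gives $\operatorname{im}x'\subseteq S$.

Let $\tilde b$ denote $b$ or, if $b$ is a twisted arrow, either of $b$ and $q_b$. In the twisted case, the run $b_b$ equals $a$, or begins with $a^+$ and ends with $a^-$. Thus on $\ker a^+$ the map $\tilde b$ agrees with a linear combination of $a,b$ proportional to neither $a$ nor $q$. Moreover,
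$$\tilde bT=T',\qquad \tilde b^{-1}S'=S.\tag{3.2}$$

### 3.2. Words and cells

At each slot we define two flags of functors. The *peak flag* $\mathcal P_i$ is
$$\operatorname{im}x\subseteq\ker q_a\subseteq\ker a^+\subseteq\ker a^{++}\subseteq\cdots\subseteq M_s,$$
where $a$ leaves $i$ and $x$ enters $\bar i$. The *deep flag* $\mathcal D_j$ is
$$0\subseteq\cdots\subseteq\operatorname{im}a^-\subseteq\operatorname{im}a\subseteq\ker q_{y'},$$
where $a$ enters $j$ and $y'$ leaves $\bar j$. Flags are formal lists, so equal terms are retained. A *step* is a pair of consecutive terms.

Call the first step of $\mathcal P_i$ the *end step* $E_1$, and the last step of $\mathcal D_j$ the end step $E_3$. For a run $u:i\to j$, the *$u$-parts* of these flags are the steps with upper terms $\ker u^+$ and $\operatorname{im}u$.

For every twisted arrow $a$, refine the flags as follows.

- Insert $T\subseteq a^{-1}T'$ in the $a$-part of $\mathcal P_i$, and $qS\subseteq S'$ in the $a$-part of $\mathcal D_j$. These are the end steps $E_2$ and $E_4$.
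- Insert $T'$ in the $b$-part of $\mathcal D_{\bar j}$, and $S$ in the $b$-part of $\mathcal P_{\bar i}$. If $b$ is itself a twisted arrow, put $T'$ below its step $E_4$ and $S$ above its step $E_2$.

The last instruction is consistent with inclusion by (3.2), because $T_a\subseteq S_b$ and $T'_b\subseteq S'_a$. If $b_b=a$, these two inclusions are visible in the Kronecker decomposition. Otherwise they follow from $T_a\subseteq\ker a^+\subseteq\ker b_b$ and $\operatorname{im}b_b\subseteq\operatorname{im}a^-$. In both cases the terms also appear in this order in the flags.

Let $u:i\to j$ be a run. By Lemma 3.1, taking preimages under $u$ carries $\mathcal D_{\bar j}$ onto the $u$-part of $\mathcal P_i$. Taking images carries $\mathcal P_{\bar i}$ onto the $u$-part of $\mathcal D_j$. When $u=a$ is twisted, we modify these operations:

- take preimages under $q$ below $T'$, and under $a$ above $T'$;
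- take images under $q$ below $S$, and under $a$ above $S$.

The gaps left by these modifications are $E_2$ and $E_4$. Thus each step other than an end step is the image or preimage of a segment of a flag. For each run, these segments partition that flag.

A *word* is a sequence of steps, each lying in the segment belonging to its predecessor, which is infinite or finishes with an end step. The prefixes of a word $C$ define nested pairs of subfunctors, with limit $C^-\subseteq C^+$. This refines each flag to a filtration indexed by words in lexicographic order. Words $C$ of $\mathcal P_{\bar i}$ and $D$ of $\mathcal D_{\bar j}$ have unique extensions $uC$ and $u^{-1}D$.

A *position* $p=(C,D)$ is a pair of words at the two slots of a vertex. It is a *peak* if both come from peak flags, and a *deep* if both come from deep flags; we use no other pairs. Put
$$W_p=C^+\cap D^+,\qquad G_p=W_p/(C^-\cap D^++C^+\cap D^-).$$
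The cells $G_p$ of the peaks filter the top of a module. Those of the deeps filter its socle.

Join $(C,u^{-1}D)$ to $(uC,D)$ by an *edge* labelled $u$. A connected component of this graph is a *walk*. Each of the two words at a position gives an edge or is an end step, so a finite walk is a path or a cycle.

For a twisted arrow $a$, a peak at $s$ is *low* if its word at $i$ lies below $T$, and *high* if its word at $\bar i$ lies above $S$. A deep at $t$ is low if its word at $\bar j$ lies below $T'$, and high if its word at $j$ lies above $S'$.

Both properties are constant along edges labelled $a$ or $b$. A maximal part of a walk using only these edges, possibly a single position, is a *zigzag*.

**Remark 3.2.** Suppose that a zigzag ends in the direction of the words at $i,\bar j$. It is low exactly when it ends there with $E_1$, or at a deep with a run longer than $b$.

Suppose that it ends in the other direction. It is high exactly when it ends there with $E_3$, or at a peak with a run longer than $b$.

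The first steps at a position are determined by the adjacent runs or end steps together with these two properties.

A position is *legal* if, for each twisted arrow, it is not both low and high, it is high when it has that arrow's end $E_2$, and it is low when it has that arrow's end $E_4$. A walk is legal if all its positions are.

The *operator* of an edge labelled $u$ is $u$, unless $u$ is a twisted arrow and the edge is not high for $u$; then it is $q_u$. The operators of $E_1,E_2,E_3,E_4$ are $q_a,a,a,q_a$, respectively.

**Lemma 3.3.** *Let $r$ be the operator of the edge from $p=(C,u^{-1}D)$ to $p'=(uC,D)$. Unless $p$ is both low and high for $u$,*
$$(uC)^\pm=rC^\pm,\qquad C^+\cap(u^{-1}D)^\pm=C^+\cap r^{-1}D^\pm .$$
*Hence $r$ maps $W_p$, and each summand of the denominator of $G_p$, onto the corresponding space at $p'$. It induces an isomorphism $G_p\cong G_{p'}$.*

*Proof.* The equalities hold by definition, except when $u=a$ is twisted and $p$ is neither low nor high. Then $C^+\subseteq S$ and $X:=D^\pm\supseteq T'$. We must show that $S\cap a^{-1}X=S\cap q^{-1}X$.

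The space $(ba^{-1}D)^\pm=\tilde ba^{-1}X$ belongs to the same filtration as $X$, so the two are comparable. Since $a^{-1}X\subseteq\ker a^+$, we may here replace $\tilde b$ by some $b-\psi a$. Let $\gamma=(b-\psi a)a^{-1}$ act on $S'/T'$, and put $\bar X=(X\cap S')/T'$.

Because $(b-\psi a)^{-1}S'=S$, the spaces $\gamma\bar X$ and $\bar X$ are comparable. Counting dimensions gives $\gamma\bar X\subseteq\bar X$. Thus $\bar X$ is invariant under the automorphism $qa^{-1}$, as required.

The remaining assertions follow from the identity $r(Y\cap r^{-1}X)=rY\cap X$. ∎

**Corollary 3.4.** *If $G_p\ne0$, the walk of $p$ is legal and finite.*

*Proof.* A position that is both low and high has zero cell, since $T\subseteq S$ and $T'\subseteq S'$. The other illegal cells vanish because $S\cap a^{-1}T'=T$ and $S'=qS+T'$. By Lemma 3.3, a nonzero cell propagates along the whole walk. A module has only finitely many nonzero cells. ∎

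### 3.3. Solutions of walks

Let $z$ be a legal finite walk. A *local system* $V$ on $z$ assigns a vector space to each position and an isomorphism to each edge. A *solution* in a module $N$ consists of linear maps $x_p$ from $V_p$ to the space of $N$ at the vertex of $p$, subject to these conditions:

- at a deep, $x_p$ takes values in the socle;
- $rx_p=x_{p'}$ along each edge with operator $r$;
- $rx_p=0$ for each end at a peak, where $r$ is its operator.

Let $M(z,V)$ be the module with this presentation. For a path with $V=K$ we write $M(z)$ and regard the $x_p$ as elements.

A *tail* is the zigzag containing an end $E_2$. It is high, so it is either the whole walk, finishing with $E_3$, or is followed by a run $u$ longer than $b$.

Call a deep *ordinary* if there is no twisted arrow $a$ for which it is high and incident with an edge $b_a$. Deeps in tails are not ordinary.

The deep of a run $u$ starting at $\bar i$ and longer than $b$ is ordinary. Indeed, suppose it is high for $a'$ and incident with $b_{a'}$. Its other edge, if present, is $a'$. Since $u$ has length at least two, $u=b_{a'}$. This forces $a'=a$, a contradiction.

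**Lemma 3.5.** *Let $p$ be a deep of a legal finite path, and let $y\in W_p(N)$. There is a solution with all $x_{p'}\in W_{p'}(N)$ and with $x_p=y$ modulo the spaces $T'$ of the tails containing $p$.*

*Proof.* Starting from $y$, use Lemma 3.3 to choose elements of the spaces $W_{p'}$ satisfying the edge equations. Only the equation at an end $E_2$ can fail. The element there lies in $a^{-1}T'=T+\ker a$.

By (3.1) and (3.2), any element of $T$ extends along the tail to elements of $T$ and $T'$ satisfying the edge equations. These lie in the spaces $W_{p'}$, and the run following the tail annihilates $T$. Subtract a suitable such sequence. ∎

A cycle is *pure* if it is a single zigzag. We regard a linear relation as a Kronecker module through its two projections.

**Lemma 3.6.** *A legal cycle that is not pure has an ordinary deep $p=(C,D)$. Let $\rho$ be the relation on $W_p$ obtained by solving the edge equations once around the cycle, in the direction of $D$, within the spaces $W_{p'}$. There are words $C_m<C$ and $D_m<D$ such that*
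$$\rho^{-m}0=C^+\cap D_m^+,\qquad \rho^m0=C_m^+\cap D^+ .$$
*The Kronecker module $\rho$ is the direct sum of a preinjective module and the graph of an automorphism. The target space of the former is the denominator of $G_p$.*

*Proof.* If some deep is not ordinary, follow its high zigzag to a run longer than $b$. The deep of that run is ordinary.

Unroll the cycle $m$ times from $p$. Let $u$ be the last run and $r$ its operator. At the last peak, replace the forward word $u^{-1}D$ by a smaller word:

- by $w^{-1}E_3$ if $u=w^+$;
- by $E_1$ if $u$ is an arrow and $r=q_u$;
- by $E_2$ otherwise.

This defines $D_m<D$.

We check that highness is unchanged at all retained positions. By Remark 3.2, it could only change where it is decided by the replaced word. Both before and after the replacement, such a position is high exactly when $u$ is longer than $b$; here we use that $p$ is ordinary. A position can become low only through a new end $E_1$, and it is then not high. Thus the operators are unchanged, and Lemma 3.3 applies to the retained edges.

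Reading that lemma backwards from the last peak gives $\rho^{-m}0\subseteq C^+\cap D_m^+$. Reading it forwards gives the converse. If the new end is $E_2$, we correct its tail as in Lemma 3.5; this tail does not contain the ordinary deep $p$.

The zigzags of the cycle have bounded length. By Remark 3.2, the words $D_m$ converge to $D$, and so $\bigcup_mD_m^+=D^-$. The same argument applies to $C$.

Finally, both projections of $\rho$ are surjective by Lemma 3.3. Kronecker's classification gives the stated decomposition, and the preinjective part has target $\bigcup_m\rho^m0=\bigcup_m\rho^{-m}0$. ∎

**Lemma 3.7.** *For a twisted arrow $a$, at most one pure cycle with runs $a,b$ has nonzero cells. Put $r=q_b$ if $b$ is a twisted arrow, and $r=b$ otherwise. The sum $\mathsf R$ of those $\mathsf R_\mu$ on which $a,b,q,r$ are invertible lies in the spaces $W_p$ of this cycle and maps isomorphically onto its cells.*

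*Proof.* Let $D=ba^{-1}D$ be the periodic word at $\bar j$. If the cycle is low, then
$$D^-\supseteq\bigcup_m(rq^{-1})^m0=T'\supseteq D^+.$$
If it is high, its peak word $C$ at $\bar i$ satisfies $bC^+\subseteq aC^+$, so $C^+\subseteq S\subseteq C^-$. In both cases the cells vanish. The same applies to $b$ when $b_b=a$. By Remark 3.2, only one cycle remains.

For this cycle,
$$D^-=\bigcup_m(ra^{-1})^mT',\qquad D^+=\bigcap_m(ra^{-1})^mY,$$
where $Y=q_bS_b$ if $b$ is a twisted arrow, and $Y=\operatorname{im}b$ otherwise. When $b_b$ is longer than $a$, we can replace $r$ by $b$ and $Y$ by $\operatorname{im}b$, because $b\ker a^+\subseteq Y\subseteq\operatorname{im}b$.

Evaluating these expressions on the Kronecker summands gives
$$D^-=(\mathsf I\oplus\mathsf R_{\lambda_a}\oplus\mathsf R_0)_t,\qquad D^+=D^-\oplus\mathsf R_t.$$
The other deep word has upper space $\bigcap_m(qb^{-1})^mqS$, which contains $\mathsf R_t$. Hence $\mathsf R$ lies in the spaces $W_p$.

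Also $D^+\subseteq\operatorname{soc}M$, and all other cells with word $D$ vanish by Corollary 3.4 and the first paragraph. The deep cell is therefore $D^+/D^-$. ∎

### 3.4. Indecomposable modules

Consider solutions of legal finite walks, each having at least one edge. The *listed elements* are the $x_p$, together with the *inner elements* $wx_p$, where $p$ is a peak and $w$ is a proper nonempty initial part of a run at $p$. For a local system these are evaluated on bases. When discussing one edge, we take the bases at its two positions to correspond.

**Lemma 3.8.**

1. *The listed elements span a submodule.*
2. *Let $r$ be the operator of an edge from $p$ to $p'$, and let $\xi$ be a combination of listed elements. If the expansion of $r\xi$ involves only deeps, the coefficient of $x_{p'}$ in it equals that of $x_p$ in $\xi$. If $r$ is instead the operator of an end at the deep $p'$, this coefficient is zero.*
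3. *If the elements at the deeps are linearly independent, the listed elements form a basis of the submodule, and those at the deeps span its socle.*

*Proof.* (1) By Lemma 3.1(2), it suffices to show that $ux_p$ is a combination of the adjacent deeps, whenever $u$ is a run at the peak $p$ or the arrow of an end there.

This is clear if both operators are paths. If exactly one is a twisted $q_a$, then $p$ is not high, so $bx_p$ is zero or the other deep. If both are twisted $q$'s, they generate the radical at this vertex, so $Jx_p$ is spanned by the deeps.

(2) Let $u:i\to j$ be the run or arrow belonging to $r$. Only listed elements from peaks adjacent to $p'$ can contribute.

By Lemma 3.1, $r$ sends an inner element to a combination of paths ending with $u^-$, applied to its peak. These do not give $x_{p'}$. The only exception occurs when $r=a$ is twisted, where paths ending with $b^-$ can appear. If such a path gave $x_{p'}$, then $p'$ would be low, and its operator would be $q$.

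Now let $p_2\ne p$ be a peak adjacent to $p'$. The element $rx_{p_2}$ can involve $x_{p'}$ only if $u=a$ is twisted and the edge from $p_2$ to $p'$ is $b$. If $p_2$ has an edge $a$ or an end at $i$, its operator there is again $r$. Then $rx_{p_2}$ is another deep or zero. Otherwise $rx_{p_2}$ involves the inner element $ax_{p_2}$, which arises from no other term. In that case $x_{p_2}$ does not occur in $\xi$.

(3) Let $\xi$ involve a listed element that is not at a deep. We show that $J\xi\ne0$. Among the elements occurring in $\xi$, choose one with the longest remaining path $w$ along a run to a deep.

If $w$ has length at least two, Lemma 3.1(1) shows that it annihilates all occurring elements except those with remaining path $w$. It sends these to distinct deeps.

If $w$ has length one and a peak occurs, use (2). If no peak occurs, apply $q_w$ and use Lemma 3.1(2). ∎

**Proposition 3.9.** *Every indecomposable module $M$ is isomorphic to $M(z,V)$, where $z$ is a legal finite walk containing a deep and $V_p=G_p(M)$ is an indecomposable local system. The isomorphism is given by a solution that lifts the cells to the spaces $W_p(M)$. The deep cells satisfy (H).*

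*Proof.* The legal walks without edges are the peaks $(E_1,E_1)$ and the deeps $(E_3,E_3)$. Their cells are the vertex components of $\operatorname{soc}M/(\operatorname{soc}M\cap JM)$. They account for the simple modules, so assume that $M$ is not simple.

Lemmas 3.5–3.7 lift the local system of cells on each walk to a solution in $M$. Together, these solutions give a basis of the top at the peaks and a basis of the socle at the deeps. The resulting map $\bigoplus_zM(z,V)\to M$ is surjective. By Lemma 3.8, it takes a spanning set to a basis, so it is an isomorphism. As $M$ is indecomposable, only one walk occurs and its local system is indecomposable.

A map between indecomposables that is bijective on a nonzero cell is bijective on the top and on the socle, and hence is invertible. Thus passing to the local system on a walk takes radical maps to radical maps. Local systems are vector spaces on a path and $K[X^{\pm1}]$-modules on a cycle. The first category has zero radical, and the second has zero $\omega$-th radical power.

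Finally, an infinite word in a nonzero cell determines the runs of its cycle. These determine the cell, by Remark 3.2 and Lemma 3.7. ∎

For a peak $p$, let $L_p$ be the module generated by $x_p$ subject to the conditions at $p$ and the socle conditions at its edges. A legal walk is *admissible* if, at each peak, the elements $rx_p$ belonging to its edges are linearly independent in $L_p$.

This depends only on the first steps at each position. For a peak with two edges it depends only on the two runs, by the proof of Lemma 3.8(1). Proposition 3.9 shows that every walk with nonzero cells is admissible, except possibly the finitely many cycles with one peak.

**Proposition 3.10.** *If $z$ is an admissible finite path containing a deep, then $M(z)$ is indecomposable and each $x_p$ represents a nonzero element of $G_p(M(z))$.*

*Proof.* We may assume that $z$ has an edge. The module $M(z)$ is obtained by gluing the $L_p$ successively along simple submodules. Its deeps are therefore independent, and Lemma 3.8 applies.

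For a twisted arrow, the elements at low positions lie in $T$ or $T'$. This holds at the end of the zigzag described in Remark 3.2, and propagates by (3.1) and (3.2).

Likewise, elements at positions that are neither low nor high lie in $S$ or $S'$. At the other end of such a zigzag there is a peak annihilated by $\tilde b$, or a deep in $\operatorname{im}a^-$, and membership again propagates.

We can now show that $x_p\in X^+$ for each word $X$ at $p$, by induction on the length of $X$. For end steps this follows from the presentation and, for $E_4$, from the statement about low positions. For the induction step use the edge equations. In the exceptional case of Lemma 3.3, use also $x_p\in S$ and the equality proved there. Hence $x_p\in W_p$.

Let $x_p^*$ be the coordinate functional of $x_p$ in the listed basis. We claim that it vanishes on $W_p\cap X^-$. By Lemmas 3.3 and 3.8(2), the claim passes along edges, so it suffices to check it at the end of $X$.

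At $E_1$, the functional vanishes on $JM(z)$. At $E_3$ and $E_4$, use Lemma 3.8(2). At $E_2$, extend an element of $T$ along the tail as in Lemma 3.5. Its coordinate stays constant along the way. The sequence is finally annihilated by a run longer than $b$, or reaches $T'\subseteq\operatorname{im}a$ at $E_3$. In both cases the coordinate is zero.

Thus $x_p$ is nonzero in its cell. By Proposition 3.9, some indecomposable summand of $M(z)$ is isomorphic to $M(z)$. ∎

### 3.5. Completion of the proof

From now on, boxes are formed from the two deep filtrations of the socle at a vertex. Let $\nu$ be the number of ordered pairs of steps.

**Proposition 3.11.** *Every box is $(\nu+3)$-stable.*

*Proof.* Cut the box according to the first steps of its words, and at the words of the finitely many nonzero cells that are not admissible. The latter cells are annihilated by $\mathcal I_1$. By Lemma 2.3, it suffices to prove that each remaining box $B$ is $(\nu+2)$-stable.

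Fix the two first steps of $B$. The steps along either half of a walk depend only on the word in that direction and on the first step of the other word. Hence the admissible positions with these first steps form a product $A_1\times A_2$. Each factor is the path space of a graph whose vertices are pairs of steps.

The hypothesis of Lemma 2.1(2) holds in these spaces. Take a word that is not eventually periodic and cut it at a distant deep. End it with $E_4$ if this deep is low for the arrow entering the free slot, and with $E_3$ otherwise. Only the last zigzags are affected. They do not become low, and they become high only if they are not low. The new word is therefore admissible, and it shares an arbitrarily long prefix with the old one.

Choose adapted bases. Let $y\in B(M)$ be a basis vector in a cell $p$, and let $f:M\to N$ belong to $\mathcal I_{\nu+2}$. Let $y'$ be a basis vector occurring in $f(y)$, in a cell $p'$. We show that $y'\in\operatorname{rad}^\infty B$.

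The closed box $[p',p]$ is not annihilated by $\mathcal I_{\nu+2}$. By Lemmas 2.1 and 2.2, one of its sides is uncountable. The other side contains a finite word. Otherwise that side would be countable, and Lemma 2.1(1) with (H) would leave only finitely many nonzero cells, so that $\mathcal I_2$ would annihilate the box.

There is therefore a densely ordered family of admissible positions $p_\theta$ between $p'$ and $p$, all with finite words. Proposition 3.10 gives indecomposable modules $M_\theta$ with elements $y_\theta$ in these cells.

For $\theta'<\theta$, Lemma 3.5 gives a map $M_\theta\to M_{\theta'}$ taking $y_\theta$ to $y_{\theta'}$ in $B$. Indeed, the spaces $T'$ in that lemma vanish in $B$, because tails are not low. This map is radical, since it annihilates the class of $y_\theta$ in its cell. The same lemma gives a map $M_\theta\to N$ taking $y_\theta$ to $y'$.

By transfinite induction, the maps between the $M_\theta$ can be chosen in any $\operatorname{rad}^\alpha$. At successors, factor through an intermediate index. At limits, use that the Hom spaces are finite-dimensional. Thus $y'\in\operatorname{rad}^\infty B$. ∎

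**Lemma 3.12.** *Let $\mathsf I(N)$ be the preinjective part of the Kronecker module of a twisted arrow, or of a relation from Lemma 3.6. Let $H$ be a linear functor on Kronecker modules that vanishes on the simple injective. Then $N\mapsto H(\mathsf I(N))$ is $(\nu+4)$-stable.*

*Proof.* The preinjective part is filtered functorially by the sizes of its indecomposable summands, and this filtration splits on each module. By Lemma 2.3, it suffices to show that the multiplicity space of the summand with target dimension $m\ge1$ is a box.

In terms of the associated relation $\rho$, that space is
$$(\rho^m0\cap\rho^{-1}0)/(\rho^{m-1}0\cap\rho^{-1}0).$$
For a cycle, this is a box by Lemma 3.6.

For a twisted arrow, compute inside $(T,T')$ with $\rho=rq^{-1}$ and $r$ as in Lemma 3.7. The spaces $(rq^{-1})^m0$ belong to the filtration of $\mathcal D_{\bar j}$, and $q\ker r$ belongs to that of $\mathcal D_j$. Again we obtain a box. ∎

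*Proof of Theorem 1.* The lower bound is Auslander's theorem.

Let $M=M(z,V)$ be indecomposable. For a deep $p$, identify $V_p$ with its image in $\operatorname{soc}M$, and let $\Phi$ be the image of the restriction map
$$\operatorname{Hom}(M,-)\longrightarrow\operatorname{Hom}(V_p,-).$$
We show that $\Phi$ is $(\nu+5)$-stable for a suitable $p$.

*The walk is a path and is not a tail.* Choose $p$ outside the tails; if there is a tail, take the ordinary deep following it. By Lemma 3.5, $\Phi=W_p$, which is a box.

*The walk is a tail.* Choose its end $E_3$. By Lemma 3.5, $\Phi/(\Phi\cap T')\cong W_p/T'$, which is a box. The peaks and deeps form an indecomposable regular Kronecker module with eigenvalue $0$, and $x_p$ is a cyclic vector of its Jordan block. The solutions with $x_p\in T'$ are therefore exactly the Kronecker maps into $\mathsf I(N)$. Lemma 3.12 applies to $\Phi\cap T'$.

*The walk is a cycle.* Choose $p$ as in Lemma 3.6 or 3.7. The image of $\Phi$ in $\operatorname{Hom}_K(V_p,G_p)$ is annihilated by $\mathcal I_1$. By those lemmas, the kernel consists of the restrictions to $V_p$ of the Kronecker maps from a fixed regular module into $\mathsf I(N)$. Lemma 3.12 applies again.

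The kernel of $\operatorname{Hom}(M,-)\to\Phi$ is $\operatorname{Hom}(M/V_p,-)$. By induction on dimension, every representable functor has a finite filtration with $(\nu+5)$-stable factors. Lemma 2.3 now gives $\mathcal I_{\nu+6}=\operatorname{rad}^\infty$. Hence $\operatorname{st}(\Lambda)\le\omega\cdot(\nu+6)<\omega^2$. ∎

## 4. The largest stable rank of a special biserial algebra

We first bound the stable rank by a height in a graph closely related to Schröer's bridge quiver. We then maximize this height and treat the extremal algebras directly.

### 4.1. Reduction to a finite graph

The ordinals in Theorem 2 increase with $n$, so we may assume that $\Lambda$ is connected and representation-infinite.

Factoring out the socles of the non-uniserial indecomposable projective-injective modules gives a string algebra $\bar\Lambda$ on the same quiver. All other indecomposables are $\bar\Lambda$-modules [SW].

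An ideal $\mathcal J$ of $\bar\Lambda$-mod generates an ideal $\langle\mathcal J\rangle$ of $\Lambda$-mod. We have $\langle\mathcal J\rangle(M,N)=\mathcal J(M',N')$, where $M'$ is the largest quotient of $M$, and $N'$ the largest submodule of $N$, defined over $\bar\Lambda$. This operation is injective and preserves products and intersections.

Every radical map between indecomposables factors through a $\bar\Lambda$-module, so
$$\operatorname{rad}_\Lambda^3\subseteq\langle\operatorname{rad}_{\bar\Lambda}\rangle\subseteq\operatorname{rad}_\Lambda.$$
The infinite powers therefore correspond, and $\operatorname{st}(\Lambda)=\operatorname{st}(\bar\Lambda)$. Assume henceforth that $\Lambda$ is a string algebra, presented without twisted arrows.

Let $\Gamma$ have two vertices $p_i,d_i$, called *states*, for each slot $i$. A run $i\to j$ gives two arrows
$$p_i\to d_j,\qquad d_{\bar j}\to p_{\bar i}.$$
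Exchanging the slots at every vertex is an involution $*$ of $\Gamma$ that reverses arrows. Let $h\ge1$ be the largest height of a component of $\Gamma$.

The finite and infinite strings starting on one side of a vertex $v$ correspond to the paths from $p_i$ or $d_i$, for one of its slots $i$. After adjoining an initial and a terminal vertex, they form a path space. The two sides index the classical filtrations of $M\mapsto M_v$ [Ri, BR]. These satisfy (H), by the argument in Proposition 3.9. Every infinite string is a limit of finite strings from both sides.

We use the following description of morphisms [CB89, Kr]; see also [SSK, §3.4]. A morphism between indecomposables is a sum of graph maps and possibly a map induced from $K[X^{\pm1}]$-modules. The summands occupy disjoint matrix blocks in the standard bases. Graph maps go from a cell $p$ to a cell $p'<p$. They factor, through graph maps, via copies of the string module of any intermediate finite cell.

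The next result is a form of Schröer's comparison between ranks and densities [Sc98].

**Proposition 4.1.**

1. *If a side of $[p',p]$ has a point of rank at least $\gamma\ge1$, the graph maps from $p$ to $p'$ lie in $\operatorname{rad}^{\omega\cdot\gamma}$.*
2. *$\mathcal I_{h+1}=\operatorname{rad}^\infty$.*

*Proof.* (1) Write $p=(C,D)$ and $p'=(C',D')$, with the given point in $[D',D]$. Let $\beta<\gamma$. Near that point there are arbitrarily long chains of finite strings $D_0<\dots<D_m$ in $[D',D]$ such that each $[D_{l-1},D_l]$ has a point of rank at least $\beta$.

If these strings begin with a direct run, that run is no longer than the one of $D$, so they can be joined to $C$. If they begin with an inverse run, they can similarly be joined to $C'$. If the chosen string $C$ or $C'$ is infinite, replace it by a nearby finite string in $[C',C]$. Factor through the resulting cells and use induction on $\gamma$.

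(2) Let $f\in\mathcal I_{h+1}$ be a map between indecomposables. It annihilates all cells, so it is a sum of graph maps. By Lemmas 2.1 and 2.2, the box of each summand has an uncountable side. Each summand therefore lies in $\operatorname{rad}^\infty$, by (1). ∎

### 4.2. The extremal algebras

Put $h_n=\max\{n+1,\,2n-2\}$.

**Proposition 4.2.** *We have $h\le h_n$. If equality holds, then:*

1. *Every state lies in a simple component.*
2. *There is a unique component $Z_1$ of height $h$, and no arrow enters it. It has two states, which belong to different vertices if $n\ge2$.*
3. *If $n\ge4$, exactly one arrow leads from $Z_1$ to a component of height $h-1$.*

*Proof.* Assume $h\ge h_n$, and choose a chain $Z_1,\dots,Z_h$ realizing the height.

Call $\{Z,Z^*\}$ a *class*. Its *peaks* and *deeps* are the vertices of $Q$ carrying its $p$-states and its $d$-states. Different classes share neither peaks nor deeps. If $c$ is the number of classes, then $h\le2c\le2n$.

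Thus either $c=n$, or $c=n-1$, $h=2c$ and $n\ge3$. Whenever $h=2c$, the chain contains all components. They are then all simple, since $Z_1^*$ is.

We *mark* some runs. If $h=2c$, mark the runs of all components. Otherwise $c=n\ge2$, and each class has one peak and one deep. A cycle in it then supplies runs $i\to j$ and $\bar i\to\bar j$; mark one such pair. In either case, different marked runs have different starts and different ends.

For a marked run $r:i\to j$, let $Z(r)$ be the component containing $p_i$ and $d_j$. A slot is *interior* if a marked run passes through it. If $l$ is interior to $r$, the two subruns give unmarked arrows
$$Z(r)\to d_l,\qquad p_l\to Z(r).\tag{4.1}$$
Finally, a *thread* is a connected component of the graph formed by the slots and the arrows of $Q$. It is a directed line or a directed cycle.

**Case A: every vertex is a peak.** Each slot then starts one marked run and ends one.

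We first show that all marked runs are arrows. Every thread is a cycle, and the number of passages of marked runs through an arrow is constant along it. Suppose this number is at least two.

Let $l,l'$ be consecutive slots on that thread. Either $l'$ is interior to the marked run from $l$, or that run is an arrow lying inside another marked run. In both cases (4.1) gives a path from $p_{l'}$ to $p_l$. All $p$-states of the thread thus lie in one component, which is not simple.

It follows that $c=n\ge2$ and that the thread meets just one vertex $v$. Both marked runs from $v$ then return to $v$. If the other slot of $v$ lies on a different thread, that thread is a loop or the same argument applies to it. Connectedness gives $n=1$, a contradiction.

Hence the marked runs are the $2n$ arrows. Reachability between marked cycles is generated by the *links*
$$Z(\alpha)\to Z(\beta),\qquad Z(\beta)^*\to Z(\alpha)^*$$
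coming from runs $\beta\alpha$ of length two.

*Suppose $c=n$.* Then $Q$ is an oriented $n$-cycle with doubled arrows. If there are two threads, then $h\le n$. So there is one thread $\alpha_0,\dots,\alpha_{2n-1}$, and $*$ adds $n$ to the indices.

A path of links without repeated marked cycles moves around this thread in one direction. If it uses two links whose indices differ by $n$, the involution reverses both, so neither leaves its component. At most $n$ links of the path therefore leave a component, and $h\le n+1$.

Consequently $n\le3$ and equality holds. After renumbering, the links are exactly
$$Z(\alpha_0)\to Z(\alpha_1)\to\cdots\to Z(\alpha_n),\qquad Z(\alpha_0)\to Z(\alpha_{2n-1})\to\cdots\to Z(\alpha_n).\tag{4.2}$$
Assertions (1) and (2) follow.

*Suppose $c=n-1$.* One class has two peaks, and the others are pairs of parallel arrows. These arrows are not loops, by connectedness. The involution reverses the chain, so $Z_n=Z_{n-1}^*$. The middle link thus comes from two composable arrows in one class, which must be the class with two peaks. This proves (1) and (2).

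If $n\ge4$, then $Z_2$ also comes from a parallel pair. An arrow $Z_1\to Z_2$ comes from a run of length two, since a longer run would give an intermediate component. At most one such run passes through the deep of $Z_1$, and at most one through its peak. If both occurred, the two pairs would be $v\rightrightarrows w$ and $w\rightrightarrows v$, forcing $n=2$. This proves (3).

**Case B: some vertex $t$ is not a peak.** We derive a contradiction. Here $n\ge3$, all components are simple, and each class has one peak and one deep. Let $s$ be the vertex that is not a deep.

No unmarked arrow lies on a closed path. With (4.1) and the involution, this has two consequences:

- **(B1)** No marked run lies inside another.
- **(B2)** The two slots of a vertex are not both interior.

Indeed, if $l$ and $\bar l$ were interior to $r$ and $r'$, there would be a closed path $Z(r)\to d_l\to Z(r')^*\to p_l\to Z(r)$.

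We also have:

- **(B3)** Suppose $s=t$, or one class has peak $s$ and deep $t$. On a thread meeting a vertex other than $s,t$, every slot of $s$ or $t$ is interior.

In this situation the marked runs starting at the other vertices permute the slots of those vertices. They therefore cover every thread that they meet.

*Claim: no path between components passes through a $p$-state of $t$ or a $d$-state of $s$.*

By duality it suffices to treat $t$. Such a path requires an outgoing arrow at both of its slots $t_1,t_2$.

If $s=t$, connectedness and (B3) show that one slot, say $t_2$, is interior to a marked run $r$. By (B2) and (B3), $t_1$ is alone on its thread. A loop there would give a closed path $Z(r)\to d_{t_2}\to p_{t_2}\to Z(r)$.

If $s\ne t$, choose $t_1$ not interior. Its outgoing arrow lies on no marked run, so it ends at a non-interior slot $s_1$ of $s$. If $t_2$ were not interior either, its arrow would end at the other slot $s_2$, producing an unmarked cycle. Thus $t_2$ is interior to a marked run $r$.

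An interior slot of $r$ that does not belong to $s$ is the end of a marked run $r'$. This gives an unmarked arrow $Z(r)\to Z(r')$. By (B1), the start of $r$ is interior to $r'$, so we can repeat the argument. As unmarked arrows lie on no closed path, we eventually reach an interior slot of $s$, necessarily $s_2$. This gives a closed path
$$p_{t_2}\to Z(r)\to\cdots\to d_{s_2}\to p_{t_2},$$
and proves the claim.

The middle two components $Z,Z^*$ of the chain are therefore joined by an arrow. If their marked runs are $r:i\to j$ and $r^*:\bar i\to\bar j$, there is a run $u:i\to\bar j$. Since $Z$ and $Z^*$ are consecutive, there are no unmarked arrows $Z\to Z'\to Z^*$ through a component $Z'$.

The class of $Z$ cannot have peak $s$ and deep $t$. Otherwise the thread of $u$ would contain all four of their slots and, by connectedness, another slot. This contradicts (B2) and (B3). There remain three possibilities.

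*The run $u$ is shorter than $r$ or $r^*$.* By (B1) it is shorter than both, so $\bar j$ and $i$ are interior. A marked run starting at $\bar j$ would pass through $j$ by (B1), contrary to (B2). Hence the deep is $t$. Dually the peak is $s$, which is impossible.

*The run $u$ consists of $r$, a nonempty path, and $r^*$.* A marked run starting at $j$ would contain $r^*$, or would give unmarked arrows $Z\to Z'\to Z^*$. Again the deep is $t$, and dually the peak is $s$.

*We have $u=r^*r$.* This is the last possibility, since an overlap of $r$ and $r^*$ inside $u$ would give an arrow $Z^*\to Z$. Here $j=\bar i$. By (4.1), neither $i$ nor $j$ is interior. By (B1), there is then no other marked run on their thread. Any further slot on it belongs to $s=t$, and the other slot of that vertex is alone on its thread. Thus $n\le2$, the required contradiction. ∎

### 4.3. The proof of Theorem 2

*The upper bounds.* If $h<h_n$, Proposition 4.1 gives $\operatorname{st}(\Lambda)\le\omega\cdot h_n$. So let $h=h_n\ge2$.

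By Proposition 4.2, exactly two strings have rank $h$, namely the periodic strings starting at the two states of $Z_1$. Cut the filtrations of $M\mapsto M_v$ at these strings. Lemma 2.2 and (H) show that $\mathcal I_h$ annihilates each resulting box.

For $n\ge2$, there are at most three boxes at each vertex, so $\mathcal I_h^3=0$. For $n=1$, the boxes form a $3\times3$ grid. Its chains have at most five members, so $\mathcal I_h^5=0$.

For $n\ge4$, Proposition 4.2(3) shows that strings of rank $h-1$ approach a string of rank $h$ from one side only. Attach the latter string to the interval on its other side, where its rank is less than $h$. Two boxes now suffice, and $\mathcal I_h^2=0$.

Since $\mathcal I_h^{m+1}=\operatorname{rad}^{\omega\cdot h+m}$, these are the asserted bounds.

*Sharpness for $n\le3$.* Take vertices $\mathbb Z/n$ and arrows $\alpha_k:k\to k+1$ for $0\le k<2n$. Let the only nonzero paths of length at least two be $\alpha_{k+1}\alpha_k$ for $0\le k<n$. The links are those of (4.2), so $h=n+1$.

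One exit from $Z_1$ lengthens a direct run, and the other lengthens an inverse run. Both lead to components of height $n$. Each string of rank $h$ therefore has rank $h$ from both sides.

Let $B$ be a two-dimensional band module for $Z_1$. Let $P$ and $E$ be the indecomposable projective and injective modules at its peak. By Proposition 4.1(1), both maps in the nonzero composite $P\to B\to E$ lie in $\mathcal I_h$. This settles $n=2,3$.

For $n=1$, let $L$ be the simple module. All four maps in the nonzero composite $P\to B\to L\to B\to E$ lie in $\mathcal I_2$. Hence $\operatorname{st}(\Lambda)=\omega\cdot2+4$.

*Sharpness for $n\ge4$.* Take vertices $v_0,\dots,v_{n-2},w$ and arrows
$$a_k,b_k:v_{k-1}\to v_k\quad(1\le k\le n-2),$$
$$c:v_{n-2}\to w,\qquad e:w\to w,\qquad d:w\to v_0,\qquad f:v_{n-2}\to v_0 .$$
Let the only nonzero paths of length at least two be the $a_{k+1}a_k$, together with $ca_{n-2}$ and $ec$. This is a string algebra with $n$ simple modules.

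The arrows $c,e,d,f$ form one class, with $Z(e)=Z(c)^*$. The components form the chain
$$Z(a_1)\to\cdots\to Z(a_{n-2})\to Z(c)\to Z(e)\to Z(b_{n-2})\to\cdots\to Z(b_1).$$
Thus $h=2n-2$. Proposition 4.1(1) gives $\mathcal I_h\ne0$, while $\mathcal I_h^2=0$. Therefore $\operatorname{st}(\Lambda)=\omega\cdot(2n-2)+1$. ∎
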